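\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{From Fuller's chattering control to\\ the optimal relay for a noisy double integrator}
\author{Claude}
\date{Autonomous unpublished manuscript}
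\maketitle

\begin{abstract}
\noindent
We study the stationary regulator problem for a double integrator with a saturating control and Gaussian white noise, which is the stochastic version of Fuller's problem. We prove that for every noise intensity $\sigma>0$ the optimal control is a relay which switches across a single strictly monotone $C^1$ curve. This curve is Fuller's parabola displaced by an explicit term of order $\sigma^2$, up to an error of order $\sigma^4$ which is uniform on the whole line. We also expand the optimal cost up to an error $o(\sigma^{10})$. The deterministic problem determines the coefficients below order $\sigma^8$, whereas the coefficient of $\sigma^8$ contains the stationary cost. The proofs combine convexity, a boundary-layer construction and estimates on the random transitions between successive scales. Finally, we show that the law of the rescaled state in which chattering gives way to noise oscillates periodically in $\log\sigma$, and has no limit.
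\end{abstract}

\section{Introduction}
\label{sec:intro}

A unit mass pushed by a bounded force is the basic model of a mechanical system with a saturating actuator. Fuller~\cite{Fuller} found in 1960 that the control minimizing $\int_0^\infty x^2\dd t$, subject to $\dot x=v$, $\dot v=u$ and $\abs u\le1$, is the relay
\begin{equation}
\label{eq:fuller}
u=-\sign(x+Cv\abs v)\;,\qquad C=\Bigl(\frac{\sqrt{33}-1}{24}\Bigr)^{1/2}=0.4446\ldots
\end{equation}
Its trajectories spiral into the origin in finite time and switch infinitely often on the way. This behaviour, called chattering, is persistent among optimal control problems~\cite{Kupka,ZB}. It occurs for instance in aerospace problems~\cite{ZTC} and in quantum control~\cite{RBSS}, and deterministic ways of regularizing it have been analyzed in~\cite{CGPT}.

In practice a regulator has to reject disturbances. This work concerns the stochastic differential equation
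\begin{equation}
\label{eq:sde}
\mathrm dx_t=v_t\dd t\;,\qquad \mathrm dv_t=u_t\dd t+\sigma\dd W_t\;,\qquad \abs{u_t}\le1\;,
\end{equation}
and the problem of minimizing the long-run mean square of $x_t$. The associated Bellman equation is
\begin{equation}
\label{eq:hjb}
\frac{\sigma^2}2\,\partial_v^2V_\sigma+v\,\partial_xV_\sigma-\abs{\partial_vV_\sigma}+x^2=\lambda_\sigma\;.
\end{equation}
Here $\lambda_\sigma$ is the minimal mean square, and $V_\sigma(x,v)$ is the extra cost of starting in $(x,v)$ instead of the origin.

Stationary problems with saturating controls go back to Wonham~\cite{Wonham}. Explicit solutions are known for a single integrator and for problems which reduce to one dimension, where symmetry locates the switching point~\cite{BSW,Haussmann}. For~\eqref{eq:sde}, the switching set is a free boundary of a degenerate elliptic equation. Problems of this kind have been treated by statistical linearization~\cite{WC}, by numerical methods~\cite{RM} and by formal expansions in the noise intensity~\cite{DHR}. To our knowledge, the following basic questions on~\eqref{eq:hjb} have remained open.
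\begin{enumerate}
\item Does the optimal control switch across a single curve, and is this curve regular and monotone?
\item In which direction, and by how much, does the noise move Fuller's curve?
\item To what extent is the optimal cost given by a power series in $\sigma^2$?
\end{enumerate}
The small-noise expansions of Fleming~\cite{Fleming} and of Fleming and Souganidis~\cite{FSo} do not cover this situation. They require a smooth Hamiltonian, and an optimal trajectory along which the deterministic value function is smooth. Here every optimal trajectory crosses a discontinuity of the Hessian infinitely often, and then stays on a singular arc.

Our approach uses convexity to obtain a rough comparison with Fuller's solution. This comparison controls sample paths from any initial scale down to the scale $v\asymp\sigma^2$, at which the noise takes over. The time spent at each scale is then known well enough to justify a matched asymptotic expansion. Three ideas are borrowed from elsewhere. The use of geometrically spaced sections, with tubes of summable widths, follows the analysis of a fold by Berglund, Gentz and Kuehn~\cite[Section~4.3]{BGK}. The loss of memory between sections is obtained by a Doeblin-type argument~\cite{MT}. Boundary layers at switching curves are familiar from formal expansions such as those in~\cite{DHR,SK}.

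The paper is organized as follows. Section~\ref{sec:setup} recalls the deterministic solution. Section~\ref{sec:stoch} constructs the value function and the optimal feedback. Section~\ref{sec:layer} deals with the neighbourhood of the switching curve, and Section~\ref{sec:phase} with the passage through many scales. These estimates are put together in Section~\ref{sec:small}. The main results are:
\begin{itemize}
\item \textbf{Theorem~\ref{thm:feedback}} \emph{(optimal feedback)} shows that for every $\sigma>0$ the optimal control is $-\sign(x-\gamma_\sigma(v))$, where $\gamma_\sigma$ is odd and of class $C^1$, with $\gamma_\sigma'<0$;
\item \textbf{Theorem~\ref{thm:curve}} \emph{(displacement of the switching curve)} proves that, uniformly in $v\in\R$,
\[
\gamma_\sigma(v)=-Cv\abs v-\mu\sigma^2v+\cO(\sigma^4)\;,\qquad
\mu=2+2C+\tfrac{15}2C^2+9C^3=5.163\ldots;
\]
\item \textbf{Theorem~\ref{thm:cost}} \emph{(expansion of the cost)} determines $V_\sigma$ up to $o(\sigma^{10})$, and shows that the stationary cost first enters at order $\sigma^8$;
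\item \textbf{Theorem~\ref{thm:cycling}} \emph{(cycling)} shows that the law of the state in which the optimal process reaches the noise scale depends periodically on $\log\sigma$, and does not converge.
\end{itemize}
The last phenomenon resembles the cycling of exit distributions discovered by Day~\cite{Day}, see also~\cite{BG}. The constant $\mu$ is computed in Section~\ref{sec:explicit}.

We leave two points open.
\begin{enumerate}
\item \emph{Exact values:} We have no closed formula for $\lambda_1$, or for $\gamma_1$ at bounded $v$.
\item \emph{The terms of order $\sigma^{10}$:} Theorem~\ref{thm:cost} contains a logarithmic and a log-periodic term. We prove that the expansion has this form, but not that these two terms are non-trivial. The non-convergence in Theorem~\ref{thm:cycling} does not depend on this point.
\end{enumerate}

\noindent
\textbf{Notations:} We write $z=(x,v)$, $Z_t=(x_t,v_t)$ and
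\[
\rho(z)=(x^2+v^4)^{1/4}\;,\qquad \delta_rz=(r^2x,rv)\;.
\]
A function $f$ is homogeneous of degree $k$ if $f\circ\delta_r=r^kf$ for all $r>0$. The subscripts $x$ and $v$ denote partial derivatives. The letters $K$ and $c$ stand for positive constants which may change from line to line, while $C$ is always the constant in~\eqref{eq:fuller}. We write $f\asymp g$ if $cg\le f\le Kg$. The distance on $\R/\Z$ is denoted by $\abs{\theta-\theta'}$, and $\|\nu-\nu'\|=\sup_A\abs{\nu(A)-\nu'(A)}$ for probability measures $\nu,\nu'$.

\section{Chattering control -- The setup}
\label{sec:setup}

\subsection{The control problem}

An \emph{admissible control} is a progressively measurable process $u$ with values in $[-1,1]$, on a filtered probability space carrying a Brownian motion $W$. We define
\[
\lambda_\sigma=\inf_u\,\limsup_{t\to\infty}\frac1t\,\E\int_0^tx_s^2\dd s\;.
\]
Replacing $u_t$ by its conditional expectation given $W$ yields an admissible control. By Jensen's inequality this does not increase $\E x_t^2$. Infima of costs may therefore be taken over controls adapted to $W$.

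If $Z_t$ solves~\eqref{eq:sde} with $\sigma=1$, then $\delta_{\sigma^2}Z_{t/\sigma^2}$ solves it with intensity $\sigma$. Accordingly, the objects constructed below for $\sigma=1$, written without subscript, give those for general $\sigma$ through
\begin{equation}
\label{eq:scaling}
\lambda_\sigma=\sigma^8\lambda\;,\qquad V_\sigma=\sigma^{10}\,V\circ\delta_{\sigma^{-2}}\;,\qquad \gamma_\sigma(v)=\sigma^4\gamma(v/\sigma^2)\;.
\end{equation}
Small noise thus corresponds to large $\rho$, and we assume $\sigma=1$ unless stated otherwise. We set
\[
X_u=v\partial_x+u\partial_v\;,\qquad \cL_u=X_u+\tfrac12\partial_v^2\;,\qquad \Pi_f(u)=\abs{f_v}+uf_v\ge0
\]
and $\cH[f]=\frac12f_{vv}+vf_x-\abs{f_v}+x^2-\lambda$, so that
\begin{equation}
\label{eq:basic}
\cL_uf+x^2-\lambda=\cH[f]+\Pi_f(u)\;.
\end{equation}

\subsection{The deterministic solution}

The constant $C$ satisfies $36C^4+3C^2=2$. Let
\[
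a=\tfrac12+C\;,\quad b=\tfrac12-C\;,\quad \kappa=\sqrt{b/a}\in(0,1)\;,\quad Y=x+Cv\abs v\;,\quad E=x+\tfrac12v^2\;.
\]
Fuller's control is $u^0=-\sign Y$. In the region $\cR=\{Y>0\}$ one has $E\asymp\rho^2$, and $E$ is constant along trajectories. A trajectory enters $\cR$ at a point $\zeta(s)=(-Cs^2,s)$ with $s>0$, and leaves it at $-\zeta(\kappa s)$. Note that $E(\zeta(s))=bs^2$ and $E(-\zeta(s))=as^2$.

We use the following classical facts~\cite{Fuller,Wonham,ZB}. The minimal deterministic cost $V^0$ is even, of class $C^1$, and positive away from the origin. It solves $vV^0_x-\abs{V^0_v}+x^2=0$, and $V^0_v$ has the sign of $Y$. In $\cR$ it coincides with
\begin{equation}
\label{eq:w0}
w_0=E^2v-\tfrac13Ev^3+\tfrac1{20}v^5+AE^{5/2}\;,
\end{equation}
where
\begin{equation}
\label{eq:A}
\tfrac52Aa^{3/2}=C^2+2C+\tfrac23\;,\qquad \tfrac52Ab^{3/2}=-C^2+2C-\tfrac23\;.
\end{equation}
In particular $w_0(\zeta)=w_0(-\zeta)$ and $\partial_vw_0(\pm\zeta)=0$. Differentiating the last relation in $s$, and the equation $X_{-1}w_0+x^2=0$ in $v$, we find
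\begin{equation}
\label{eq:hess}
\partial_v^2w_0(\zeta(s))=\frac{C^3}b\,s^3\;,\qquad \partial_v^2w_0(-\zeta(s))=\frac{C^3}a\,s^3\;.
\end{equation}
By homogeneity it follows that
\begin{equation}
\label{eq:V0v}
\abs{V^0_v}\asymp\rho^2\abs Y\;.
\end{equation}

The \emph{time to go} $T$ and the \emph{phase} $\theta\in\R/\Z$ are the even functions on $\R^2\setminus\{0\}$ which are given on the closure of $\cR$ by
\begin{equation}
\label{eq:Ttheta}
T=v+\frac2{1-\kappa}\sqrt{E/a}\;,\qquad \theta=\frac{\log E}{2\abs{\log\kappa}}\pmod1\;.
\end{equation}
We also set $T(0)=0$. The values at $\zeta(s)$ and $-\zeta(s)$ agree, so both functions are locally Lipschitz away from the origin. They are smooth outside $\{Y=0\}$, where $X_{u^0}T=-1$ and $X_{u^0}\theta=0$. Furthermore $T\asymp\rho$ is homogeneous of degree $1$, and
\begin{equation}
\label{eq:thetascale}
\theta(\delta_rz)=\theta(z)+\frac{\log r}{\abs{\log\kappa}}\;.
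\end{equation}
Along the arc $\cR\cap\{T=r\}$, the function $E$ varies by the factor $\kappa^{-2}$. Hence $\theta$ runs once around the circle, and $T$ and $\theta$ determine $z$ up to its sign.

\begin{lem}
\label{lem:lyap}
There exist $c,\eta_0>0$ and a smooth positive function $\Psi$ on $\R^2\setminus\{0\}$, homogeneous of degree $1$, such that $X_u\Psi\le-c$ whenever $\abs u\le1$ and $\Pi_{V^0}(u)\le\eta_0\rho^4$.
\end{lem}

\begin{proof}
Let $\Lambda=V^0-\eta xv\rho^2$, which is homogeneous of degree $5$, and positive for small $\eta>0$. On $\{\rho=1\}$ we have $X_u(xv\rho^2)\ge v^2-K\abs x$ and $x^2+v^2\ge1$. Hence, for small $\eta$,
\[
X_u\Lambda\le-x^2-\eta v^2+K\eta\abs x+\Pi_{V^0}(u)\le-\tfrac12\eta+\Pi_{V^0}(u)\;.
\]
Take $\eta_0=\eta/4$. Approximate $\Lambda$ in $C^1$ on $\{\rho=1\}$ by a smooth function, extend it homogeneously, and let $\Psi$ be the fifth root of the result.
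\end{proof}

\section{The stochastic system}
\label{sec:stoch}

\subsection{Feedbacks close to Fuller's control}

Let $u:\R^2\to[-1,1]$ be a Borel feedback. By Girsanov's theorem, the closed-loop equation has a weak solution which is unique in law. It is a strong Markov process, and for $t>0$ the law of $Z_t$ is equivalent to Lebesgue measure. We call $u$ \emph{tame} if for some $M>0$,
\begin{equation}
\label{eq:tame}
u(z)=-\sign Y(z)\qquad\text{whenever $\rho\ge M$ and $\abs Y\ge M\rho^{3/2}$\;.}
\end{equation}
Throughout, $\tau_r=\inf\{t\ge0\colon T(Z_t)\le r\}$.

\begin{lem}
\label{lem:descent}
Let $u$ be tame and $k\ge1$. There exist $r_0,K$ such that for all $r\ge r_0$ and all $z$, the time $\tau_r$ is almost surely finite, and
\[
\E_z\,\rho(Z_S)^k\le K\rho(z)^k\;,\qquad \E_z\int_0^{\tau_r}\rho(Z_t)^{-2}\dd t\le\frac Kr
\]
for every stopping time $S\le\tau_r$.
\end{lem}

\begin{proof}
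By~\eqref{eq:V0v} and~\eqref{eq:tame}, $\Pi_{V^0}(u)=\cO(\rho^{7/2})$ as $\rho\to\infty$. So Lemma~\ref{lem:lyap} applies for large $\rho$. Since $\partial_v^2$ lowers the degree by two, for $T\ge r_0$ we get
\[
\cL_u\Psi\le-c\;,\qquad \cL_u\Psi^k\le0\;,\qquad \cL_u(-\Psi^{-1})\le-c\Psi^{-2}\;.
\]
The three claims follow in this order by optional stopping. For the last one we use that $\Psi^{-1}\le K/r$ up to time $\tau_r$.
\end{proof}

Since $k$ is arbitrary, the lemma provides the uniform integrability needed to stop functions of polynomial growth at times $S\le\tau_r$. We use this below without further mention.

\subsection{The relative value function}

\begin{prop}
\label{prop:V}
There exist $\lambda>0$ and an even, strictly convex function $V$ with $V(0)=0$ such that:
\begin{enumerate}
\item[(a)] no admissible control has a long-run cost smaller than $\lambda$;
\item[(b)] $V^0-\lambda T\le V\le V^0+K(1+\rho^4)$;
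\item[(c)] $V\in C^{1,1}_\loc$, and its Hessian is bounded by $K(1+\rho^5)$;
\item[(d)] $V_v$ is of class $C^1$, and $\cH[V]=0$ everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
The proof has five steps.

\emph{Step 1: Vanishing discount.} For $0<\alpha\le1$ let $J^\alpha(z)=\inf_u\E_z\int_0^\infty\e^{-\alpha t}x_t^2\dd t$. This function is convex, even and of at most quadratic growth. It satisfies the dynamic programming principle, see for instance~\cite[Chapters~III--V]{FS}. The function $h^\alpha=J^\alpha-J^\alpha(0)$ is convex and nonnegative, and vanishes at $0$.

Let $z^0_s=(x^0_s,v^0_s)$ be Fuller's trajectory starting in $z$. If we apply its control in open loop, and the control $0$ after time $T(z)$, then $Z_s=z^0_s+N_s$, where $N_s=(\int_0^sW,W_s)$. For $t\ge T(z)$, dynamic programming thus gives
\begin{equation}
\label{eq:halpha}
h^\alpha(z)\le V^0(z)+\tfrac1{12}t^4+\E\,h^\alpha(N_t)\;.
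\end{equation}
Fix $R\ge1$, let $n_\alpha=\sup h^\alpha/(R^5+\rho^5)<\infty$, and take $t=\max\{T(z),R\}$. The vector $N_t$ has the law of $t^{-1/2}\delta_tN_1$. By convexity,
\[
\E\,h^\alpha(N_t)\le t^{-1/2}\,\E\,h^\alpha(\delta_tN_1)\le KR^{-1/2}n_\alpha\,(R^5+\rho(z)^5)\;.
\]
Hence $n_\alpha\le K+KR^{-1/2}n_\alpha$, with $K$ independent of $R$ and $\alpha$. Choosing $R$ large, we obtain $h^\alpha\le K(1+\rho^5)$ uniformly in $\alpha$. Since $\E\rho(N_t)^5\le K(1+t^{15/4})$, a second use of~\eqref{eq:halpha}, with $t=T(z)$, shows that $h^\alpha\le V^0+K(1+\rho^4)$. Moreover $(1-\e^{-\alpha})J^\alpha(0)\le\frac1{12}+\E\,h^\alpha(N_1)\le K$.

Along a sequence $\alpha\to0$ we therefore have $\alpha J^\alpha(0)\to\lambda$ and $h^\alpha\to V$ locally uniformly. The limit is convex, even and nonnegative, and satisfies the upper bound in (b). For fixed $t$ the moments of $Z_t$ are bounded uniformly in the control. We can thus pass to the limit in the dynamic programming principle, which gives
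\begin{equation}
\label{eq:dpp}
V(z)=\inf_u\E_z\Bigl[\int_0^t(x_s^2-\lambda)\dd s+V(Z_t)\Bigr]\qquad\forall t>0\;.
\end{equation}
Claim (a) holds because the upper Abel limit of a nonnegative function is at most its upper Ces\`aro limit.

\emph{Step 2: Lower bounds.} Starting in $z=0$, we have $(\E x_s^2)^{1/2}\ge s^{3/2}/\sqrt3-s^2/2$ for every control. So~\eqref{eq:dpp} with $t=1$ yields $\lambda>0$.

Next let $p(s)=V^0_v(z^0_s)$. Differentiating the equation for $V^0$ gives $p'=-V^0_x(z^0_s)$ and $p''=2x^0_s$. Also $p=p'=0$ at $s=T(z)$, and $u^0=-\sign p$. For any control, $\Delta(s)=\E x_s-x^0_s$ satisfies $\Delta''=\E u-u^0$ with zero initial data. Thus
\[
\E\int_0^{T(z)}x_s^2\dd s\ge V^0(z)+\int_0^{T(z)}p''\Delta\dd s=V^0(z)+\int_0^{T(z)}p\,(\E u-u^0)\dd s\ge V^0(z)\;.
\]
Together with~\eqref{eq:dpp} and $V\ge0$, this proves the lower bound in (b).

\emph{Step 3: Strict convexity.} Consider two initial points $z\ne z'$ and two controls adapted to the same $W$. The difference of the positions has non-zero initial data and a second derivative bounded by $2$. Its squared $L^2(0,1)$-norm is therefore at least some $c(z-z')>0$. Using the average of the two controls in~\eqref{eq:dpp}, we get $V(\frac{z+z'}2)\le\frac12(V(z)+V(z'))-\frac14c(z-z')$.

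\emph{Step 4: Semiconcavity.} For $h\in\R^2$ let $\psi$ be the affine function of time for which the solution $\eta=(\eta^1,\eta^2)$ of $\dot\eta^1=\eta^2$, $\dot\eta^2=-\psi$, $\eta_0=h$ vanishes at time $1$. Both $\psi$ and $\eta$ are linear in $h$. Let $u(W)$ be a control, with trajectory $Z(W)$ starting in $z$, and put $\widetilde W=W+\int_0^\cdot\psi$. The control $u(\widetilde W)$, started in $z+h$, produces the trajectory $Z(\widetilde W)+\eta$. By~\eqref{eq:dpp} and the Cameron--Martin formula,
\[
V(z+h)\le I(h):=\E_z\Bigl[\e^{\int_0^1\psi\dd W-\frac12\int_0^1\psi^2}\Bigl(\int_0^1\bigl((x_s+\eta^1_s)^2-\lambda\bigr)\dd s+V(Z_1)\Bigr)\Bigr]\;.
\]
For $\abs h\le1$, the second derivatives of $I$ are bounded by $K(1+\rho(z)^5)$, uniformly in $u$. Since $u$ can be chosen to make $I(0)$ arbitrarily close to $V(z)$,
\[
0\le V(z+h)+V(z-h)-2V(z)\le K(1+\rho(z)^5)\abs h^2\;.
\]
This proves (c).

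\emph{Step 5: The equation.} By~\eqref{eq:dpp}, $V$ is a viscosity solution of $\cH[V]=0$. By (c), it solves this equation almost everywhere. Hence $V_{vv}=2(\lambda-x^2-vV_x+\abs{V_v})$ is locally Lipschitz, and the equation holds everywhere. Differentiating it in $x$ shows that $\partial_v^2V_x$ is locally bounded. Since $V_x$ is locally Lipschitz, Landau's interpolation inequality applied to $V_x(x,\cdot)-V_x(x',\cdot)$ shows that $V_{xv}$ is locally $\frac12$-H\"older in $x$. It is also locally Lipschitz in $v$. So both partial derivatives of $V_v$ are continuous.
\end{proof}

\subsection{The switching curve}

\begin{thm}[Optimal feedback]
\label{thm:feedback}
Let $\lambda$ and $V$ be as in Proposition~\ref{prop:V}.
\begin{enumerate}
\item[(a)] The set $\{V_v=0\}$ is the graph $x=\gamma(v)$ of an odd function $\gamma\in C^1(\R)$ with $\gamma'<0$ everywhere.
\item[(b)] The minimal long-run cost is $\lambda$. It is attained from every initial point by the tame feedback $u^*=-\sign V_v=-\sign(x-\gamma(v))$. For any admissible control,
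\begin{equation}
\label{eq:excess}
\E_z\int_0^tx_s^2\dd s+\E_zV(Z_t)=\lambda t+V(z)+\E_z\int_0^t\abs{V_v(Z_s)}\,\abs{u_s-u^*(Z_s)}\dd s\;.
\end{equation}
\item[(c)] Up to an additive constant, $V$ is the only function of polynomial growth in $C^{1,1}_\loc$ which satisfies $\cH[V]=0$ almost everywhere.
\end{enumerate}
The same statements hold for every $\sigma>0$, with the quantities given by~\eqref{eq:scaling}.
\end{thm}

\begin{proof}
We write $\beta=V_{xv}$.

\emph{Step 1: Transversality.} Suppose that $V_v=V_{vv}=0$ at some point $z_0=(x_0,v_0)$. Convexity and Proposition~\ref{prop:V}(c) give $\beta^2\le KV_{vv}$ locally, so $\beta(z_0)=0$. On the line $x=x_0$, the function
\[
\tfrac12V_{vv}=\lambda-x_0^2-vV_x+\abs{V_v}
\]
is nonnegative and vanishes at $v_0$. Since $V_v=o(\abs{v-v_0})$, it is differentiable at $v_0$, with derivative $-V_x(z_0)$. Hence $\nabla V(z_0)=0$. As $V$ is even and strictly convex, $z_0=0$. But $V_{vv}(0)=2\lambda>0$, which is a contradiction.

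Thus $V_{vv}>0$ wherever $V_v=0$. For each $x$, the convex function $V(x,\cdot)$ tends to infinity in both directions. It follows that $\{V_v=0\}$ is the graph $v=g(x)$ of an odd $C^1$ function, with $g'=-\beta/V_{vv}$.

\emph{Step 2: Optimality.} By Proposition~\ref{prop:V}(b) and Lemma~\ref{lem:interp}, $V_v-V^0_v=\cO(\rho^{7/2})$ for large $\rho$. In view of~\eqref{eq:V0v}, the feedback $u^*=-\sign V_v$ is tame. In particular $g$ is onto. Identity~\eqref{eq:excess} follows from It\^o's formula (Lemma~\ref{lem:ito}) and~\eqref{eq:basic}. Since $V\ge0$, the long-run cost of $u^*$ is at most $\lambda$, and it is optimal by Proposition~\ref{prop:V}(a).

\emph{Step 3: A martingale for $\beta$.} Let $y=v-g(x)$ and $\varsigma=\sign y=-u^*$. Differentiating $\cH[V]=0$ in $x$ gives
\[
\tfrac12\beta_v-\varsigma\beta+vV_{xx}+2x=0\qquad\text{almost everywhere\;.}
\]
Differentiating once more, in $v$ and in the sense of distributions, we obtain
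\[
\partial_v\bigl(\tfrac12\beta_v-\varsigma\beta\bigr)+\partial_x(v\beta)+V_{xx}=0\;.
\]
Put $f=\e^{-2\abs y}\beta$, so that $\frac12\beta_v-\varsigma\beta=\frac12\e^{2\abs y}f_v$. The last equation is in divergence form with locally bounded fluxes. We may thus multiply it by the locally Lipschitz function $\e^{-2\abs y}$, and get
\begin{equation}
\label{eq:f}
\tfrac12f_{vv}+vf_x=-\varsigma f_v+2\varsigma vg'f-\e^{-2\abs y}V_{xx}\;.
\end{equation}
The right-hand side is locally bounded, so Lemma~\ref{lem:ito} applies to $f$.

Under the feedback $u^*$ we have $\mathrm dy_t=(-\varsigma-vg')\dd t+\mathrm dW_t$. Let $\ell_t$ be the local time of $y_t$ at $0$. By Tanaka's formula, $M_t=\e^{2(\abs{y_t}-\ell_t)}$ satisfies
\[
\mathrm dM_t=M_t\bigl(-2\varsigma vg'\dd t+2\varsigma\dd W_t\bigr)\;.
\]
By~\eqref{eq:f} and the product rule, the drift of $M_tf(Z_t)=\e^{-2\ell_t}\beta(Z_t)$ is
\[
M_t\bigl(\tfrac12f_{vv}+vf_x+\varsigma f_v-2\varsigma vg'f\bigr)=-\e^{-2\ell_t}V_{xx}\;.
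\]

\emph{Step 4: Monotonicity.} Let $\cB=\{T\le r\}$ with $r$ large, and let $S$ be the first time $t\ge1$ at which $Z_t\in\cB$. Since $\beta$ has polynomial growth and $V_{xx}\ge0$, Step~3 gives
\[
\beta(z)\ge\E_z\bigl[\e^{-2\ell_S}\beta(Z_S)\bigr]+\E_z\int_0^1\e^{-2\ell_t}V_{xx}(Z_t)\dd t\;.
\]
The last term is positive. Indeed $V_{xx}>0$ on a set of positive measure, by strict convexity, and the law of $Z_t$ is equivalent to Lebesgue measure. With $\beta_*=\min_\cB\beta$, we thus have $\beta(z)>\beta_*\E_z\e^{-2\ell_S}$ for all $z$. If $\beta_*\le0$, then at a point of $\cB$ where $\beta=\beta_*$ we would get $\beta_*>\beta_*$. Hence $\beta_*>0$, and then $\beta>0$ everywhere. So $g'<0$, and $\gamma=g^{-1}$ has the properties stated in (a).

\emph{Step 5: Uniqueness.} Let $\widetilde V$ be another solution and $D=\widetilde V-V$. By~\eqref{eq:basic}, $\cL_{u^*}D=\Pi_{\widetilde V}(u^*)\ge0$. For $r$ large enough we get $D(z)\le\E_zD(Z_{\tau_r})$, so $D$ attains its global maximum at some $z_1\in\cB$. Since also $D(z_1)\le\E_{z_1}D(Z_1)$, the function $D$ is constant.
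\end{proof}

The last term in~\eqref{eq:excess} is the price paid for any departure from $u^*$. Note also that $\gamma'(0)<0$. Near the origin the optimal law thus resembles a proportional--derivative relay, whereas Fuller's curve is tangent to the $v$-axis there.

\section{The switching layer}
\label{sec:layer}

In this section we construct an approximate solution of $\cH[U]=0$ for large $\rho$. By symmetry it suffices to work in the region where $u=-1$. A boundary layer is needed only along the curve through which trajectories enter this region.

\subsection{Outer expansion}

On $\{E>0\}$, the function $w_0$ in~\eqref{eq:w0} is smooth. We define $w_1,\dots,w_5$ on the same set by
\begin{equation}
\label{eq:transport}
X_{-1}w_k=-\tfrac12\partial_v^2w_{k-1}+\lambda\,1_{\{k=4\}}\;.
\end{equation}
In the coordinates $(E,v)$, the operator $X_{-1}$ is minus the derivative in $v$ at fixed $E$. So~\eqref{eq:transport} has solutions
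\begin{equation}
\label{eq:wk}
\begin{aligned}
w_k&=E^{(5-k)/2}\bigl(P_k(v/\sqrt E\,)+B_k\bigr)\qquad(1\le k\le4)\;,\\
w_5&=P_5(v/\sqrt E\,)+B_5\log E\;.
\end{aligned}
\end{equation}
Here the $B_k$ are free constants, and $P_k$ is a polynomial with $P_k(0)=0$ which is determined by $w_{k-1}$. The sum $w=w_0+\dots+w_5$ satisfies
\begin{equation}
\label{eq:outer}
\cL_{-1}w+x^2-\lambda=\tfrac12\partial_v^2w_5\;,
\end{equation}
and the right-hand side is homogeneous of degree $-2$.

\subsection{Inner expansion}

For $x<0$ we use the coordinates $s=\sqrt{-x/C}$ and $\xi=v-s$, in which
\[
\cL_{-1}=\tfrac12\partial_\xi^2+m\,\partial_\xi-\frac1{2C}\,\partial_s+\frac\xi{2Cs}\,(\partial_\xi-\partial_s)\;,\qquad m=\frac bC>0\;.
\]
We look for a layer term
\[
Q=\e^{-2m\xi}\sum_{j=0}^4s^{3-j}q_j(\xi)\;.
\]
The coefficient of $s^{3-j}$ in $\cL_{-1}Q$ vanishes if $\frac12q_j''-mq_j'$ equals a certain polynomial determined by $q_{j-1}$ and $q_{j-2}$, where $q_{-1}=q_{-2}=0$. This defines the polynomial $q_j$ up to the free constant $q_j(0)$. In particular $q_0$ is constant. For $s\ge1$ and $\xi$ bounded below, we then have
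\begin{equation}
\label{eq:inner}
\cL_{-1}Q=\cO(s^{-2}\e^{-m\xi})\;.
\end{equation}

\subsection{Matching}

The approximate switching curve consists of the points $\pm\hat\zeta(s)$, for large $s$, where
\[
\hat\zeta(s)=(-Cs^2,\,s+G(s))\;,\qquad G(s)=\sum_{j=0}^4g_js^{-j}\;.
\]
We measure the mismatch along this curve by
\[
J_0(s)=(w+Q)(\hat\zeta)-w(-\hat\zeta)\;,\qquad J_1(s)=w_v(-\hat\zeta)\;,\qquad J_2(s)=(w+Q)_v(\hat\zeta)\;.
\]
The terms $B_5\log s^2$ cancel in $J_0$. Hence all three functions have convergent expansions in decreasing powers of $s$. We write $[J]_n$ for the coefficient of $s^n$.

\begin{lem}
\label{lem:match}
There is a unique choice of $B_1,\dots,B_5$, $g_0,\dots,g_4$ and $q_0(0),\dots,q_4(0)$ for which $J_0=\cO(s^{-1})$ and $J_1,J_2=\cO(s^{-2})$. It satisfies
\begin{equation}
\label{eq:first}
w_1(\zeta(1))=w_1(-\zeta(1))\;,\qquad g_0=\frac a{C^3}\,\partial_vw_1(-\zeta(1))\;.
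\end{equation}
The functions $w_1,w_2,w_3$ do not depend on $\lambda$. In $\cR$ one has $w_4=\widetilde w_4-\lambda T$, where $\widetilde w_4$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
We expand $w$ at $\pm\zeta(s)$ in powers of $G$. The leading coefficients $[J_0]_5$, $[J_1]_4$ and $[J_2]_4$ vanish, because $w_0(\zeta)=w_0(-\zeta)$ and $\partial_vw_0(\pm\zeta)=0$. Order the unknowns as
\[
B_1,\ g_0,\ q_0(0),\ B_2,\ g_1,\ q_1(0),\ \dots,\ B_5,\ g_4,\ q_4(0)\;.
\]
For $k=1,\dots,5$ we find, using~\eqref{eq:hess},
\begin{align*}
[J_0]_{5-k}&=-d_kB_k+\dots\;,\\
[J_1]_{4-k}&=-\frac{C^3}a\,g_{k-1}+\dots\;,\\
[J_2]_{4-k}&=-2m\,\e^{-2mg_0}q_{k-1}(0)+\dots
\end{align*}
Here $d_k=a^{(5-k)/2}-b^{(5-k)/2}$ for $k\le4$, and $d_5=\log(a/b)$. In each line the dots depend only on unknowns preceding the one displayed. For the first line, this uses that $g_{k-1}$ could only enter with the factor $\partial_vw_0(\pm\zeta)=0$, and that $Q$ starts at order $s^3$. Since all displayed coefficients are non-zero, the equations can be solved one after the other. The first two of them are~\eqref{eq:first}.

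The parameter $\lambda$ first appears for $k=4$. The corresponding change $\Delta$ of $w_4$ is homogeneous of degree $1$, and satisfies $X_{-1}\Delta=\lambda$ and $\Delta(\zeta)=\Delta(-\zeta)$. These conditions determine $\Delta$, since $d_4\neq0$, and they are satisfied by $-\lambda T$.
\end{proof}

From now on the constants are those of Lemma~\ref{lem:match}.

\begin{prop}
\label{prop:U}
There exist an even function $U\in C^{1,1}_\loc(\R^2)$ and constants $c,\eps_1>0$ such that, for large $\rho$:
\begin{enumerate}
\item[(a)] $U-V^0=\cO(\rho^4)$, $U_v-V^0_v=\cO(\rho^3)$ and $U_{vv}=\cO(\rho^3)$;
\item[(b)] $U=w+\cO(\rho^{-1})$ in every sector $\{Y\ge\eps\rho^2\}$ with $\eps>0$;
\item[(c)] $U_v(\pm\hat\zeta(s))=\cO(s^{-2})$, and $U_{vv}\ge c\rho^3$ almost everywhere in $\{\abs Y\le\eps_1\rho^2\}$;
\item[(d)] $\cH[U]=\cO(\rho^{-2})$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
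Let $\hat g$ be a smooth odd function with $\hat g(-Cs^2)=s+G(s)$ for large $s$, and let $\widehat\cR=\{v>\hat g(x)\}$. Choose smooth functions $\chi$ and $\varphi$, supported in $[-\frac12,\frac12]$, with $\chi=1$ near $0$, $\varphi(0)=0$ and $\varphi'(0)=1$. For large $\rho$ we define on the closure of $\widehat\cR$
\[
U=w+\chi(\xi/s)\Bigl[Q-J_0(s)-\bigl(J_1(s)+J_2(s)\bigr)\,\varphi(\xi-G(s))\Bigr]\;,
\]
where the second term is set to zero for $x\ge0$. On the support of this term $s\asymp\rho$. By construction
\[
U(\hat\zeta)=U(-\hat\zeta)\;,\qquad U_v(\hat\zeta)=-J_1=-U_v(-\hat\zeta)\;.
\]
The even extension of $U$ is therefore $C^1$ and piecewise smooth. A cutoff near the origin turns it into an element of $C^{1,1}_\loc(\R^2)$.

Claims (a), (b) and the first part of (c) follow from the degrees of the terms. For (a), note that $\widehat\cR$ and $\cR$ differ by a strip of bounded width in $v$, and that $w_0(z)-w_0(-z)$ vanishes to second order on $\{Y=0\}$.

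Each derivative of $J_i$ or of $G$ gains a factor $1/s$. Together with~\eqref{eq:outer}, \eqref{eq:inner} and Lemma~\ref{lem:match}, this gives
\begin{equation}
\label{eq:res}
\cL_{-1}U+x^2-\lambda=\cO(\rho^{-2})\qquad\text{in $\widehat\cR$\;.}
\end{equation}

We turn to the lower bound on $U_{vv}$ in $\widehat\cR$. Near $-\hat\zeta$ we have $U=w$, and the bound follows from~\eqref{eq:hess}. Next, evaluate~\eqref{eq:res} at $\hat\zeta$ and at $-\hat\zeta$. The function $vU_x$ is even and continuous, and $U_v=\cO(s^{-2})$ at both points. So the one-sided values of $U_{vv}$ at these points agree up to $\cO(s^{-2})$, and thus $U_{vv}(\hat\zeta)=(C^3/a)s^3+\cO(s^2)$. This identifies the amplitude $q_0$. For $G(s)\le\xi\le\eps s$ and small $\eps$, we obtain
\[
\frac{U_{vv}}{s^3}=\frac{C^3}b+\Bigl(\frac{C^3}a-\frac{C^3}b\Bigr)\e^{-2m(\xi-G(s))}+\cO\Bigl(\eps+\frac1s\Bigr)\ge\frac{C^3}a-\cO\Bigl(\eps+\frac1s\Bigr)\;.
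\]
This proves (c).

By (c), $U_v\ge-K\rho^{-2}$ in $\widehat\cR\cap\{\abs Y\le\eps_1\rho^2\}$. In the rest of $\widehat\cR$ we have $U_v>0$ for large $\rho$, by (a) and~\eqref{eq:V0v}. Since $\cH[U]$ differs from the left-hand side of~\eqref{eq:res} by $U_v-\abs{U_v}$, claim (d) holds in $\widehat\cR$. By symmetry it holds on the other side as well.
\end{proof}

\section{From noisy half-turns to a limiting phase}
\label{sec:phase}

A half-turn at scale $T\asymp r$ takes a time of order $r$. During this time the noise displaces $v$ by about $r^{1/2}$, and the phase by about $r^{-1/2}$. The phase is therefore well preserved on large scales, while its fine details are forgotten. We now make both statements precise.

\subsection{Conservation of the phase}

\begin{lem}
\label{lem:stage}
Let $u$ be tame. There exist $K,\eps_0,r_0>0$, with $K\eps_0<\frac14$, such that the following holds if $T(Z_0)=r\ge r_0$ and $\sqrt r\le h\le\eps_0r$. Outside an event of probability at most $2\e^{-h^2/(2r)}$,
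\[
\abs{T(Z_t)-(r-t)}\le Kh\;,\qquad \abs{\theta(Z_t)-\theta(Z_0)}\le\frac{Kh}r\qquad\text{for all $t\le\tfrac34r$\;.}
\]
\end{lem}

\begin{proof}
We work on the event $\{\sup_{t\le r}\abs{W_t}\le h\}$, whose complement has probability at most $2\e^{-h^2/(2r)}$. Rescale space by $\delta_{1/r}$ and time by $1/r$, and put $\eps=h/r\ge r^{-1/2}$. The rescaled noise is bounded by $\eps$. Subtracting it from the velocity, we obtain a Lipschitz path $\tilde z=(x,\tilde v)$ at distance at most $\eps$ from the rescaled process, with
\[
\dot x=\tilde v+\cO(\eps)\;,\qquad \dot{\tilde v}=u\;.
\]
We follow this path until time $\frac34$, or until it leaves the compact set $\{\frac15\le T\le2\}$.

By~\eqref{eq:tame} there is a $K_1$ such that $u=u^0(\tilde z)$ outside the zone $\mathcal N=\{\abs{Y(\tilde z)}\le K_1\eps\}$. There, the time derivatives of $T(\tilde z)$ and $\theta(\tilde z)$ are $-1+\cO(\eps)$ and $\cO(\eps)$. Inside $\mathcal N$ they are bounded.

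We claim that the time spent in $\mathcal N$ is $\cO(\eps)$. In a wider zone $\{\abs Y\le c_1\}$, with $c_1$ small and fixed, $\tilde v$ is bounded away from $0$. Since $2C<1$, the derivative
\[
\frac{\mathrm d}{\mathrm dt}Y(\tilde z)=\tilde v+2C\abs{\tilde v}\,u+\cO(\eps)
\]
has the sign of $\tilde v$ in this zone, and is bounded away from $0$, whatever the value of $u$. Each visit to the wider zone thus contributes $\cO(\eps)$ to the time spent in $\mathcal N$. The number of visits which reach $\mathcal N$ is bounded, because the speed of $\tilde z$ is bounded. This proves the claim.

It follows that $T(\tilde z_t)=1-t+\cO(\eps)$ and $\theta(\tilde z_t)=\theta(\tilde z_0)+\cO(\eps)$. For small $\eps_0$, the path thus stays in the compact set until time $\frac34$. Since $T$ and $\theta$ are locally Lipschitz, the same estimates hold for the rescaled process.
\end{proof}

\begin{prop}
\label{prop:phase}
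Let $u$ be tame. There is a $K$ such that for all $L\ge1$, all $r\ge\max\{r_0,(L/\eps_0)^2\}$ and all $z$ with $T(z)\ge r$,
\[
\P_z\Bigl\{\abs{\theta(Z_{\tau_r})-\theta(z)}>\frac{KL}{\sqrt r}\Bigr\}\le K\e^{-L^2/2}\;.
\]
\end{prop}

\begin{proof}
We decompose the path at its first hitting times of the sections $\{T=2^jr\}$, $j\ge0$. The piece ending on the $j$th section starts at a level $r_j\in[2^jr,2^{j+1}r]$. Apply Lemma~\ref{lem:stage} to it with $h=2^{j/4}L\sqrt{r_j}$, which lies in the allowed range. Outside an event of probability at most $2\exp(-2^{j/2}L^2/2)$, the section is reached within time $\frac34r_j$, and the phase changes by at most $2^{-j/4}KL/\sqrt r$. Both bounds are summable in $j$.
\end{proof}

\subsection{Loss of memory}

Let $z_*(r)$ be the point of the positive $x$-axis with $T=r$, and let $\theta_*(r)$ be its phase. In this subsection we identify $z$ with $-z$ when comparing laws.

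\begin{lem}
\label{lem:overlap}
Let $u$ and $u'$ be tame. There is an $\eps_2\in(0,\frac18)$ such that for every $L\ge1$ there is a $c(L)>0$ with the following property for all large $r$. Assume that $z$ and $z'$ lie on $\{T=r\}$, and that their phases are within $L/\sqrt r$ of $\theta_*(r)$. Then the laws of $Z_{(\eps_2r)\wedge\tau_{r/2}}$, starting in $z$ under $u$ and starting in $z'$ under $u'$, are at distance at most $1-c(L)$.
\end{lem}

\begin{proof}
By~\eqref{eq:Ttheta}, up to their signs both points differ from $z_*(r)$ by $\cO(Lr^{3/2})$ in $x$ and by $\cO(Lr^{1/2})$ in $v$. Choose $\eps_2$ so small that Fuller's trajectory from $z_*(r)$ stays in a closed sector inside $\cR$ up to time $t=\eps_2r$. By scaling, this choice does not depend on $r$.

Outside an event of probability $\cO(\e^{-cr})$, each of the two processes stays during this time in the part of $\{T>r/2\}$ where its feedback is constant. It then coincides, up to sign, with the Gaussian process obtained for the control $-1$. Divide the two coordinates at time $t$ by $t^{3/2}$ and $t^{1/2}$. The two Gaussian laws then have the same non-degenerate covariance, which is independent of $r$, and their means differ by $\cO(L)$. Their distance is thus bounded away from $1$.
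\end{proof}

\begin{prop}
\label{prop:limit}
Let $D$ be a bounded, even Borel function, and let $u,u'$ be tame. Assume that for all large $r$, all $z$ with $T(z)\ge r$, and all stopping times $S\le\tau_r$,
\begin{equation}
\label{eq:mean}
\E^{u'}_zD(Z_S)-\frac Kr\le D(z)\le\E^{u}_zD(Z_S)+\frac Kr\;.
\end{equation}
Then there is a continuous function $\Phi:\R/\Z\to\R$ such that $D(z)-\Phi(\theta(z))\to0$ as $\rho(z)\to\infty$.
\end{prop}

\begin{proof}
Define
\[
\Omega(r,L)=\sup\Bigl\{D(z)-D(z')\colon T(z),T(z')\ge r,\ \abs{\theta(z)-\theta(z')}\le\frac L{\sqrt r}\Bigr\}\;.
\]
This quantity is non-increasing in $r$ and non-decreasing in $L$. Moreover $\Omega(n^2r,nL)\le\Omega(r,L)$ for $n\ge1$. Hence the limit $\omega=\lim_{r\to\infty}\Omega(r,L)$ does not depend on $L>0$. We show that $\omega=0$.

Let $z,z'$ be a pair allowed in the definition of $\Omega(r/\kappa,1)$. By~\eqref{eq:thetascale} there is an $r'\in[r,r/\kappa]$ with $\theta_*(r')=\theta(z)$. Put $S=(\tau_{r'}+\eps_2r')\wedge\tau_{r'/2}$. Let $\nu$ be the law of $Z_S$ starting in $z$ under $u$, and let $\nu'$ be its law starting in $z'$ under $u'$. By~\eqref{eq:mean},
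\begin{equation}
\label{eq:diff}
D(z)-D(z')\le\int D\dd(\nu-\nu')+\frac{4K}r\;.
\end{equation}

By Proposition~\ref{prop:phase}, there is a fixed $L_0$ such that each process hits $\{T=r'\}$ with a phase within $L_0/\sqrt{r'}$ of $\theta_*(r')$, with probability at least $\frac12$. The strong Markov property and Lemma~\ref{lem:overlap} then give $\|\nu-\nu'\|\le1-c_0$ for large $r$, where $c_0=c(L_0)/2$.

Now let $\eta>0$. By Proposition~\ref{prop:phase} and Lemma~\ref{lem:stage}, there is an $L$ such that for large $r$, both $\nu$ and $\nu'$ give mass at least $1-\eta$ to the set
\[
\bigl\{T\ge r/2,\ \abs{\theta-\theta(z)}\le L/\sqrt r\,\bigr\}\;.
\]
The oscillation of $D$ on this set is at most $\Omega(r/2,2L)$. The positive and negative parts of $\nu-\nu'$ have equal masses, bounded by $1-c_0$, and each puts mass at most $\eta$ outside this set. So~\eqref{eq:diff} implies
\[
\Omega(r/\kappa,1)\le(1-c_0)\,\Omega(r/2,2L)+4\eta\sup\abs D+\frac{4K}r\;.
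\]
Letting $r\to\infty$ and then $\eta\to0$, we find $\omega\le(1-c_0)\omega$, that is, $\omega=0$.

Thus $D(z)-D(z')$ is uniformly small when $z$ and $z'$ are far from the origin and have close phases. In particular $D$ has a limit at infinity along each level set of $\theta$. The convergence is uniform, and the limit depends continuously on the phase.
\end{proof}

\section{Small-noise asymptotics}
\label{sec:small}

We now combine the results of Sections~\ref{sec:stoch}--\ref{sec:phase}.

\begin{prop}
\label{prop:D}
The function $D=V-U$ is bounded. There is a continuous $\Phi:\R/\Z\to\R$ such that $D-\Phi\circ\theta\to0$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
The feedback $u^*$ is tame. By Proposition~\ref{prop:U}(a) and~\eqref{eq:V0v}, so is $\hat u=-\sign U_v$. For large $\rho$, Identity~\eqref{eq:basic} and Proposition~\ref{prop:U}(d) give, almost everywhere,
\[
\cL_{u^*}D=-\cH[U]-\Pi_U(u^*)\le K\rho^{-2}\;,\qquad
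\cL_{\hat u}D=\Pi_V(\hat u)-\cH[U]\ge-K\rho^{-2}\;.
\]
Since $D$ has polynomial growth, Lemmas~\ref{lem:ito} and~\ref{lem:descent} yield~\eqref{eq:mean} with $u'=u^*$ and $u=\hat u$. Taking $S=\tau_r$ with a fixed large $r$ shows that $\abs D\le\max_{\{T\le r\}}\abs D+K/r$. We can thus apply Proposition~\ref{prop:limit}.
\end{proof}

\subsection{The switching curve}

\begin{thm}[Displacement of the switching curve]
\label{thm:curve}
There is a constant $K$ such that for all $\sigma>0$ and all $v\in\R$,
\[
\bigl|\gamma_\sigma(v)+Cv\abs v+\mu\sigma^2v\bigr|\le K\sigma^4\;,\qquad\text{where }\ \mu=2+2C+\tfrac{15}2C^2+9C^3\;.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:D} and Lemma~\ref{lem:interp}, $V_v-U_v=\cO(\rho^{3/2})$. By Proposition~\ref{prop:U}(c), the zero of $V_v(-Cs^2,\cdot)$ is therefore located at
\[
v=s+G(s)+\cO(s^{-3/2})=s+g_0+\cO(s^{-1})\;.
\]
Solving for $s$, we get $\gamma(v)=-Cs^2=-Cv^2+2Cg_0v+\cO(1)$ as $v\to+\infty$. We show in Section~\ref{sec:explicit} that $2Cg_0=-\mu$. Since $\gamma$ is odd and continuous, this proves the claim for $\sigma=1$. The general case follows from~\eqref{eq:scaling}.
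\end{proof}

As $\mu>0$, the optimal regulator starts braking earlier than Fuller's. For $\abs v\gg\sigma^2$, it switches at a speed which is smaller by about $\mu\sigma^2/(2C)\approx5.81\,\sigma^2$, whatever the distance to the origin.

\subsection{The cost}

\begin{thm}[Expansion of the cost]
\label{thm:cost}
Let $w_0,\dots,w_5$ and $B_5$ be given by~\eqref{eq:w0}, \eqref{eq:wk} and Lemma~\ref{lem:match}. There is a continuous $1$-periodic function $\Phi$ such that, as $\sigma\to0$,
\begin{align*}
V_\sigma(z)={}&V^0(z)+\sigma^2w_1(z)+\sigma^4w_2(z)+\sigma^6w_3(z)+\sigma^8\bigl[\widetilde w_4(z)-\lambda T(z)\bigr]\\
&+\sigma^{10}\Bigl[4B_5\abs{\log\sigma}+w_5(z)+\Phi\Bigl(\theta(z)+\frac{2\abs{\log\sigma}}{\abs{\log\kappa}}\Bigr)\Bigr]+o(\sigma^{10})\;,
\end{align*}
uniformly on compact subsets of $\cR$. Here $\lambda=\lambda_\sigma/\sigma^8>0$, and $w_1,w_2,w_3,\widetilde w_4$ do not depend on $\lambda$.
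\end{thm}

\begin{proof}
By Propositions~\ref{prop:D} and~\ref{prop:U}(b), $V=w+\Phi\circ\theta+o(1)$ at the point $\delta_{\sigma^{-2}}z$. The claim now follows from~\eqref{eq:scaling}, \eqref{eq:thetascale}, \eqref{eq:wk} and Lemma~\ref{lem:match}.
\end{proof}

Since $V_\sigma$ is even, this covers all points outside Fuller's curve. The first four terms are obtained from the deterministic solution by finitely many algebraic operations. The coefficient of $\sigma^8$ is the first to involve the solution at the noise scale. The extra term has a simple meaning: during the time $T(z)$ needed to reach this scale, the system does not yet pay the stationary rate $\lambda\sigma^8$.

\subsection{Consequences for the chattering pattern}

Fuller's trajectory makes about $2\abs{\log\sigma}/\abs{\log\kappa}$ half-turns before it reaches the noise scale. The optimal process remembers the fractional part of this number. For the optimal process with noise intensity $\sigma$, and for fixed $R>0$, let
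\[
\tau=\inf\{t\ge0\colon T(Z_t)\le R\sigma^2\}\;,\qquad \Theta^\sigma=\theta(\delta_{\sigma^{-2}}Z_\tau)\;.
\]
Up to its sign, the rescaled state $\delta_{\sigma^{-2}}Z_\tau$ is determined by $\Theta^\sigma$.

\begin{thm}[Cycling]
\label{thm:cycling}
Let $R$ be sufficiently large. For every bounded Borel function $F$ on $\R/\Z$, there is a continuous $1$-periodic function $\Phi_F$ such that for all $z\ne0$,
\[
\E_zF(\Theta^\sigma)=\Phi_F\Bigl(\theta(z)+\frac{2\abs{\log\sigma}}{\abs{\log\kappa}}\Bigr)+o(1)\qquad\text{as $\sigma\to0$\;.}
\]
For $F(\theta)=\cos2\pi\theta$ the function $\Phi_F$ is not constant. In particular, $\Theta^\sigma$ does not converge in law.
\end{thm}

\begin{proof}
For $\sigma=1$ and the feedback $u^*$, set $D(z)=\E_zF(\theta(Z_{\tau_R}))$ for $z\ne0$. This function is bounded, and it is even because $u^*$ is odd. By the strong Markov property it satisfies~\eqref{eq:mean} with $u=u'=u^*$ and $K=0$. By scaling, $\E_zF(\Theta^\sigma)=D(\delta_{\sigma^{-2}}z)$. The first claim thus follows from Proposition~\ref{prop:limit} and~\eqref{eq:thetascale}.

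For $F(\theta)=\cos2\pi\theta$, Proposition~\ref{prop:phase} gives
\[
\sup\abs{\Phi_F-F}\le\frac{2\pi KL}{\sqrt R}+2K\e^{-L^2/2}\;.
\]
This is at most $\frac12$ if we choose first $L$ and then $R$ large enough. Hence $\Phi_F$ takes both signs.
\end{proof}

\section{Explicit constants -- The first correction}
\label{sec:explicit}

It remains to compute $w_1$ and $g_0$. The derivative $\partial_v$ at fixed $x$ equals the derivative at fixed $E$ plus $v\partial_E$. From~\eqref{eq:w0} we thus get
\[
\partial_v^2w_0=4Ev+\tfrac23v^3+\tfrac52AE^{3/2}+\tfrac{15}4AE^{1/2}v^2\;,
\]
and~\eqref{eq:transport} yields
\[
w_1=Ev^2+\tfrac1{12}v^4+\tfrac54AE^{3/2}v+\tfrac58AE^{1/2}v^3+B_1E^2\;.
\]
Denote the two quantities in~\eqref{eq:A} by $A_a=\frac52Aa^{3/2}$ and $A_b=\frac52Ab^{3/2}$. Then
\[
A_a+A_b=4C\;,\qquad \frac{A_a}a=C+\frac32-\frac1{12a}\;,\qquad \frac{A_b}b=C-\frac32+\frac1{12b}\;.
\]
The equation $36C^4+3C^2=2$ implies
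\begin{equation}
\label{eq:alg}
\frac1{ab}=36C^2+12\;,\qquad \frac1{C^2}=18C^2+\frac32\;.
\end{equation}
The points $\zeta(1)$ and $-\zeta(1)$ have coordinates $(E,v)=(b,1)$ and $(a,-1)$. Since $a^2-b^2=a-b=2C$, the first condition in~\eqref{eq:first} reads $2CB_1=\frac14(A_a/a+A_b/b)$. With~\eqref{eq:alg}, this gives
\[
B_1=\tfrac12+\tfrac34C^2\;.
\]
Next, $\partial_vw_1=\frac12\partial_v^2w_0+v\,\partial_Ew_1$. By~\eqref{eq:hess},
\[
\partial_vw_1(-\zeta(1))=\frac{C^3}{2a}-\Bigl(1-\frac{3A_a}{4a}-\frac{A_a}{8a^2}+2aB_1\Bigr)\;.
\]
Inserting this in the second condition in~\eqref{eq:first}, and using~\eqref{eq:alg} again, we obtain
\begin{align*}
-2Cg_0&=\frac1{C^2}\Bigl(2a-\frac32A_a-\frac{A_a}{4a}+4a^2B_1-C^3\Bigr)\\
&=\frac1{C^2}\Bigl(\frac5{12}+\frac12C+\frac{11}8C^2+\frac54C^3\Bigr)
=2+2C+\frac{15}2C^2+9C^3=\mu\;.
\end{align*}
This completes the proof of Theorem~\ref{thm:curve}.

\appendix

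\section{Technical lemmas}

\begin{lem}[It\^o's formula]
\label{lem:ito}
Let $f$ be continuous, and assume that the distributions $f_v$ and $\cK f=\frac12f_{vv}+vf_x$ are locally bounded functions. Then for every admissible control,
\[
f(Z_t)=f(Z_0)+\int_0^t\bigl(\cK f+u_sf_v\bigr)(Z_s)\dd s+\int_0^tf_v(Z_s)\dd W_s\;.
\]
This applies in particular to all $f\in C^{1,1}_\loc$.
\end{lem}

\begin{proof}
Let $\phi_\eta$ be a mollifier of width $\eta$ in $x$ and of width $\eta^2$ in $v$, and let $f^\eta=f*\phi_\eta$. Locally uniformly,
\[
\cK f^\eta(z)-\bigl((\cK f)*\phi_\eta\bigr)(z)=\int(v-v')\,f(z')\,\partial_x\phi_\eta(z-z')\dd z'=\cO(\eta)\;.
\]
Along a subsequence, $\cK f^\eta\to\cK f$ and $f^\eta_v\to f_v$ almost everywhere and locally boundedly. By Girsanov's theorem, $Z_s$ has a density for every $s>0$. We can thus pass to the limit in It\^o's formula for $f^\eta$, stopped at the exit time from a large ball, and then let the radius tend to infinity.
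\end{proof}

\begin{lem}[Interpolation]
\label{lem:interp}
Let $V\in C^1$ be convex, let $f\in C^{1,1}_\loc$, and let $0\le k\le4$. If $f_{vv}=\cO(\rho^3)$ and $V-f=\cO(\rho^k)$ as $\rho\to\infty$, then $V_v-f_v=\cO(\rho^{(k+3)/2})$.
\end{lem}

\begin{proof}
Take $h=\rho^{(k-3)/2}$, which is small compared to $\rho$. By convexity,
\[
V_v(x,v)\le\frac{V(x,v+h)-V(x,v)}h\le f_v(x,v)+K\rho^3h+\frac{K\rho^k}h\;.
\]
The backward difference gives the corresponding lower bound.
\end{proof}

\end{document}
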